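# Steady states and basins of attraction for the kinetic equation with duplication, loss and copy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassetti and Toscani proved convergence to equilibrium for a Boltzmann-type equation on the integers, assuming that the mean is conserved and that the collision laws and the initial law have a moment of order $r>1$. We remove all these assumptions. For arbitrary collision laws we find every steady state and its exact basin of attraction. In the lattice case with decreasing mean, a square-integrability criterion decides whether the steady states form a one-parameter family or an infinite-dimensional one. Under the original assumptions we also obtain the optimal exponential rate in total variation and in Wasserstein distance.

## 1. Introduction

Let $X_1,X_2$ be random variables in $\mathbb N=\{0,1,\dots\}$, neither almost surely zero. Put
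$$a_j=\mathbb EX_j\in(0,\infty],\qquad \phi_j(s)=1-\mathbb E(1-s)^{X_j}.$$
For a law $f$ on $\mathbb N$, let $\hat f$ be its generating function and $M_r(f)$ its $r$-th moment. Let $Q(f)$ be the law of $\sum_{n\le V_1}X_{1,n}+\sum_{n\le V_2}X_{2,n}$, where $V_j\sim f$, $X_{j,n}\sim X_j$, and all variables are independent.

The equation of [BT] is $\partial_tf_t=Q(f_t)-f_t$. For $F_t(s)=\hat f_t(1-s)$ it reads
$$\partial_tF_t(s)=F_t(\phi_1(s))F_t(\phi_2(s))-F_t(s),\qquad 0\le s\le1. \tag{1}$$
It has a unique solution for each initial law [BT, Proposition 1]. Convergence of laws on $\mathbb N$ means weak convergence to a probability law, which is the same as convergence in total variation.

### Known results

The best convergence result for (1) that I know of is the following.

**Theorem** [BT, Theorem 3]. *Let $a_1+a_2=1$ and $\mathbb E(X_1^r+X_2^r)<\infty$ for some $r\in(1,2]$. For each $m>0$ there is a unique steady state $\pi$ with mean $m$ and $M_r(\pi)<\infty$. If $f_0$ has mean $m$ and $M_r(f_0)<\infty$, then*
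$$\sup_{0<z<1}\frac{|\hat f_t(z)-\hat\pi(z)|}{(1-z)^r}=O\big(e^{(a_1^r+a_2^r-1)t}\big).$$

Two special cases of the stationary problem are covered by other work.

* If $X_1$ and $X_2$ have the same law, steady states correspond to $\frac12$-invariant measures of a Galton–Watson process. Maillard [M] classified these without extra moment assumptions.
* If both variables are Bernoulli, the $\phi_j$ are linear. The stationary equation is then that of a smoothing transform [DL, ABM].

In both cases $\phi_1$ and $\phi_2$ commute, which fails in general. For real-valued models with linear collisions, conditions for convergence are studied in [GR, PR] and Wasserstein rates in [BP].

### New results

For $x\ge0$ put
$$u_f(x)=1-\hat f(1-e^{-x}).$$
The following definitions apply when $a_1+a_2\le1$. Set
$$l_j=-\log a_j,\qquad d_j(x)=-\log\big(e^x\phi_j(e^{-x})\big).$$
Since $\phi_j(s)/s=\sum_n\mathbb P(X_j>n)(1-s)^n$, the function $d_j$ decreases to $l_j>0$. Define $\alpha(x)$ and $q_j(x)$ by
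$$q_j(x)=e^{-\alpha(x)d_j(x)},\qquad q_1(x)+q_2(x)=1.$$
Then $\alpha(x)$ increases to the root $\alpha\in(0,1]$ of $a_1^\alpha+a_2^\alpha=1$. Put
$$w(x)=\exp\Big(-\int_0^x\alpha(r)\,dr\Big),\qquad \rho=\frac{q_1l_1+q_2l_2}{q_1d_1+q_2d_2},\qquad \theta(x)=\int_0^x\rho(r)\,dr.$$

The model is *lattice* if $l_1\mathbb Z+l_2\mathbb Z=\lambda\mathbb Z$ for some $\lambda>0$. It is **resonant** if it is lattice, $a_1+a_2<1$, and
$$J:=\int^\infty\left(\frac{\log\mathbb E[X_1;X_1\le t]}{\log a_1}-\frac{\log\mathbb E[X_2;X_2\le t]}{\log a_2}\right)^2\frac{dt}t<\infty .$$
Otherwise it is **rigid**. We define a cone $\mathcal G$ of functions on $\mathbb R$ and measures $\Lambda_\vartheta$, $\vartheta\in\mathbb R$, on $[0,\infty)$.

* In the rigid case, $\mathcal G$ consists of the nonnegative constants, and $\Lambda_\vartheta$ is Lebesgue measure.
* In the resonant case, $\mathcal G$ consists of the functions
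$$G(\vartheta)=\int_{\mathbb R}K(r-\vartheta)\,\mathfrak m(dr),\qquad K(r)=(1-\exp(-e^r))e^{-\alpha r},$$
where $\mathfrak m$ is a $\lambda$-periodic nonnegative Radon measure. The function $G$ determines $\mathfrak m$ (see Section 4). The measure $\Lambda_\vartheta$ puts mass $\lambda$ at each $x$ with $\theta(x)\in\vartheta+\lambda\mathbb Z$.

**Theorem 1 (all steady states).**

(a) *If $a_1+a_2>1$, then $\delta_0$ is the only steady state, and no other solution converges.*

(b) *If $a_1+a_2\le1$, then for each $G\in\mathcal G$ there is exactly one steady state $\pi_G$ such that*
$$u_{\pi_G}(x)/w(x)-G(\theta(x))\to0\qquad(x\to\infty).$$
*There are no other steady states, and $\pi_G*\pi_{G'}=\pi_{G+G'}$.*

For example, let $a_1=a_2<\frac12$, let $X_2$ be Bernoulli, and let $\mathbb E[X_1;X_1>t]\sim(\log t)^{-\beta}$ with $\beta>0$. The steady states form a one-parameter family if $\beta\le\frac12$, and an infinite-dimensional family if $\beta>\frac12$.

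**Theorem 2 (exact basins).** *Let $a_1+a_2\le1$, let $G\in\mathcal G$, and let $f_0$ be any law. Then $f_t\to\pi_G$ if and only if*
$$\lim_{y\to\infty}\frac1{\varepsilon\sqrt y}\int_{[y,\,y+\varepsilon\sqrt y)}\frac{u_{f_0}}{w}\,d\Lambda_\vartheta=G(\vartheta)\qquad\text{for all }\varepsilon>0,\ \vartheta\in\mathbb R. \tag{2}$$
*If (2) holds for no $G\in\mathcal G$, then $f_t$ does not converge.*

Write $W_1$ for the Wasserstein distance. On $\mathbb N$ it dominates the total variation distance.

**Corollary 3 (conserved mean).** *Let $a_1+a_2=1$, so that the steady states are the laws $\pi_c$, $c\ge0$.*

(a) *Suppose $\mathbb E[X_1\log^+X_1+X_2\log^+X_2]<\infty$. There is exactly one steady state $\pi^{(m)}$ of each mean $m\in[0,\infty)$, and none of infinite mean. If $f_0$ has mean $m<\infty$, then $W_1(f_t,\pi^{(m)})\to0$. If $f_0$ has infinite mean, then $f_t(n)\to0$ for every $n$.*

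(b) *Otherwise every $\pi_c$ with $c>0$ has infinite mean. Every solution with finite mean converges to $\delta_0$, although its mean is constant in time.*

**Theorem 4 (rates).**

(a) *Let $a_1,a_2<\infty$ and $r>1$. If $f_0$ and $f_0'$ have the same moments of all integer orders less than $r$, then*
$$W_1(f_t,f_t')\le2\big(M_r(f_0)+M_r(f'_0)\big)\,e^{(a_1^r+a_2^r-1)t}.$$

(b) *Under the hypotheses of the Bassetti–Toscani theorem, $W_1(f_t,\pi^{(m)})=O(e^{(a_1^r+a_2^r-1)t})$. For every such $X_1,X_2,r,m$, no smaller exponent holds for all admissible $f_0$, even in total variation.*

The proofs use the many-to-one change of measure from branching random walks. Position-dependent characteristic roots are a WKB-type device; see [DKW] for related work on asymptotically homogeneous chains. The link between Poisson averages and moving averages of width $\sqrt y$ is classical in Tauberian theory [B].

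## 2. A Markov chain and the basic steady states

**Proof of Theorem 1(a).** The function $U_t=1-F_t$ is concave and nondecreasing, and $U_t(0)=0$. Hence $U_t(\phi_j(s))\ge\beta_j U_t(s)$, where $\beta_j=\min(1,\phi_j(s)/s)$. By (1),
$$\partial_tU_t(s)\ge(\beta_1+\beta_2-1)U_t(s)-U_t(s)^2.$$
Since $\min(1,a_1)+\min(1,a_2)>1$, there is $\delta>0$ with $\beta_1+\beta_2-1\ge\delta$ for all small $s>0$. If $f_0\ne\delta_0$, then $\liminf_tU_t(s)\ge\delta$ for all these $s$. This excludes convergence to a probability law. ∎

From now until the proof of Theorem 4, assume $a_1+a_2\le1$. Put
$$l=\min_j l_j,\qquad L=\max_jd_j(0),\qquad \Omega=\sum_j(d_j-l_j),\qquad \Delta=\frac{d_1}{l_1}-\frac{d_2}{l_2}.$$
Then $\Omega$ decreases to $0$, $l/L\le\rho\le1$, and $\rho(x)\to1$.

For $n\ge1$,
$$\left|\frac{1-(1-s)^n}{ns}-1_{\{ns\le1\}}\right|\le\min\Big(ns,\frac1{ns}\Big).$$
Therefore $\int_0^\infty|e^{-d_j(x)}-\mathbb E[X_j;X_j\le e^x]|\,dx\le2a_j$. So $d_j(x)+\log\mathbb E[X_j;X_j\le e^x]$ is bounded and integrable near infinity, and
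$$J<\infty\iff\int_0^\infty\Delta^2<\infty,\qquad \sum_j\mathbb E[X_j\log^+X_j]<\infty\iff\int_0^\infty\Omega<\infty. \tag{3}$$

Let $g_j(x)=x+d_j(x)$, $Th=h\circ g_1+h\circ g_2$, and $\Psi_f=-\log(1-u_f)$. Then $\Psi_{Q(f)}=T\Psi_f$.

A word $v\in\{1,2\}^N$ defines a path $x_0=x$, $x_{n+1}=g_{v_{n+1}}(x_n)$. Call a function $z$ *tame* if $|z(r)-z(r')|\le M|\Omega(r)-\Omega(r')|$ for some $M$. Every Lipschitz function of $(d_1,d_2)$ is tame, and in particular $\alpha(\cdot)$ is. Telescoping gives, for every path,
$$\Big|\sum_{n<N}z(x_n)(x_{n+1}-x_n)-\int_x^{x_N}z\Big|\le ML\,\Omega(x). \tag{4}$$
Taking $z=\alpha(\cdot)$ yields
$$\prod_{n<N}q_{v_{n+1}}(x_n)=\frac{w(x_N)}{w(x)}e^{O(\Omega(x))}. \tag{5}$$

Summing over $v$ gives $T^Nw=we^{O(\Omega)}$, uniformly in $N$. Applying $T^n$ gives $T^{n+N}w=e^{O(\Omega(nl))}T^nw$. Thus $T^nw$ converges to a positive continuous function $H$ with
$$TH=H,\qquad H=we^{O(\Omega)}.$$
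In particular, $H(x+r)/H(x)\to e^{-\alpha r}$ locally uniformly in $r$ as $x\to\infty$.

Let $(\xi_n)$ be the Markov chain that moves from $x$ to $g_j(x)$ with probability $H(g_j(x))/H(x)$. Its steps lie in $[l,L]$, and
$$T^n(Hh)(x)=H(x)\,\mathbb E_xh(\xi_n). \tag{6}$$
The word $v$ has probability $H(x_N)/H(x)$. This equals the product in (5) up to a factor $e^{O(\Omega(x))}$.

As $x\to\infty$, the transitions converge to those of the random walk $(S_n)$ with steps $l_j$ of probability $a_j^\alpha$. Let $\mu(x)$ and $V(x)$ be the mean and variance of $d_j(x)$ under the weights $q_j(x)$. Their limits $\mu$ and $V$ are the mean and variance of $S_1$.

**Lemma 5.** *For a measure $\nu$ on $[0,\infty)$ let $\Psi^\nu(x)=\int(1-\exp(-e^{r-x}))\,\nu(dr)$. Suppose that $\Psi^\nu/H$ is bounded and that $\mathbb E_x(\Psi^\nu/H)(\xi_n)\to h(x)$ for every $x$. Then $Hh=\Psi_\pi$ for a steady state $\pi$, and $Hh$ is a concave nondecreasing function of $s=e^{-x}$.*

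*Proof.* We have $\Psi^\nu=\Psi_f$ for a compound Poisson law $f$. By (6), $\Psi_{Q^n(f)}=T^n\Psi^\nu\to Hh$. The limit tends to $0$ as $x\to\infty$, so the continuity theorem for generating functions gives a law $\pi$ with $\Psi_\pi=Hh$. Passing to the limit gives $T\Psi_\pi=\Psi_\pi$. Finally, $\Psi^\nu$ is concave and nondecreasing in $s$, and $T$ preserves this property. ∎

The function $\ell(r)=e^rw(r)1_{\{r\ge0\}}$ is nondecreasing. Take $\nu(dr)=e^{-r}d\ell(r)$, including the atom at $0$. The function $K_1(r)=(1-\exp(-e^r))e^{-r}$ decreases to $0$, so Fubini's theorem gives
$$\frac{\Psi^\nu(x)}{w(x)}=\int_{\mathbb R}|K_1'(r)|\frac{\ell(x+r)}{\ell(x)}\,dr\longrightarrow\int_{\mathbb R}|K_1'(r)|e^{(1-\alpha)r}dr\in(0,\infty).$$
Dominated convergence applies because $|K_1'(r)|\le Ce^{-|r|}$ and $\ell(x+r)/\ell(x)\le\max(1,e^{(1-\alpha(0))r})$. By Lemma 5, for every $c\ge0$ there is a steady state $\pi_c$ with
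$$\Psi_{\pi_c}=cH.$$

For any law $f$, put $k_f=u_f/H$. Both $u_f$ and $H$ are nonnegative, concave and nondecreasing in $s$. Hence $e^{-r}u_f(x)\le u_f(x+r)\le u_f(x)$ for $r\ge0$, and the same holds for $H$. It follows that
$$k_f(x')\le e^{|x-x'|}k_f(x). \tag{7}$$
If $\alpha=1$, it also follows that
$$k_f(x+r)\ge(1-o(1))\,k_f(x)\quad\text{as }x\to\infty,\text{ uniformly for bounded }r\ge0. \tag{8}$$

## 3. First passage times and phases

Put
$$\tau_y=\min\{n:\xi_n>y\},\qquad t(y)=\int_0^y\frac{dr}{\mu(r)},\qquad Z_y=\frac{\tau_y-t(y)}{\sqrt y}.$$

**Lemma 6.** *Under $\mathbb P_x$, $Z_y\Rightarrow Z\sim N(0,V/\mu^3)$ as $y\to\infty$. In the lattice case,*
$$\big(Z_y,\ \theta(\xi_{\tau_y})\bmod\lambda\big)\Rightarrow(Z,\Theta),$$
*where $\Theta\in\mathbb R/\lambda\mathbb Z$ is independent of $Z$. Moreover:*

* *if $J=\infty$, then $\Theta$ is uniform;*
* *if $J<\infty$, then $\theta(\xi_n)\bmod\lambda\Rightarrow\Theta$, and the $\mathbb P_x$-law of $\Theta-\theta(x)$ tends to $\delta_0$ as $x\to\infty$.*

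In the non-lattice case we set $\Theta=0$.

*Proof.* Fix $\zeta\in\mathbb R$. Fix $\chi\in(2\pi/\lambda)\mathbb Z$ in the lattice case, and take $\chi=0$ otherwise. Put $\eta=\zeta/\sqrt y$ and
$$\Phi_y(x)=\mathbb E_x\exp\big(i\zeta Z_y+i\chi\theta(\xi_{\tau_y})\big).$$

*Step 1: a characteristic root.* Consider the equation
$$\sum_jq_j(r)\,e^{i\eta+zd_j(r)}=1. \tag{9}$$
It holds at $(d_1,d_2,\eta,z)=(l_1,l_2,0,i\chi)$, where its $z$-derivative is $\mu\neq0$. The implicit function theorem gives a root $z$ that is smooth in $(d_1,d_2,\eta)$ near this point. So for some $x_*$ and all large $y$, we have a tame root $z(r)$ on $[x_*,\infty)$, with tameness constant independent of $y$.

Write $z=i\chi\rho+\kappa$. Then $\kappa$ is uniformly small when $x_*$ and $y$ are large, and $\sup_{r\ge y}|\kappa(r)|\to0$ as $y\to\infty$.

Let $e_j=\rho d_j-l_j$. Direct calculation gives
$$\sum_jq_je_j=0,\qquad \operatorname{Var}_q(e)=q_1q_2\Big(\frac{l_1l_2\Delta}{\mu(r)}\Big)^2\asymp\Delta^2.$$
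Since $e^{i\chi l_j}=1$, equation (9) becomes $\sum_jq_j\exp(i\chi e_j+\kappa d_j)=e^{-i\eta}$. Take logarithms and expand, extending the variance bilinearly to complex values:
$$-i\eta=\kappa\mu(r)+\tfrac12\operatorname{Var}_q(i\chi e+\kappa d)+O(|\chi\Delta|^3+|\kappa|^3).$$
This first gives $\kappa=-i\eta/\mu(r)+O(\eta^2+\chi^2\Delta^2)$, and then
$$\kappa(r)=-\frac{i\eta}{\mu(r)}+\frac1{2\mu(r)}\operatorname{Var}_q\Big(\chi e-\frac{\eta d}{\mu(r)}\Big)+O(|\chi\Delta|^3+|\eta|^3). \tag{10}$$

*Step 2: large starting points.* Let $x\ge x_*$. The two weights in (9) sum to one, and $\tau_y$ is bounded. Hence their products along the words stopped at $\tau_y$ also sum to one. By (4) and (5),
$$\mathbb E_x\exp\Big(i\eta\tau_y+\int_x^{\xi_{\tau_y}}z+O(\Omega(x))\Big)=1.$$
Multiply by $\exp(i\chi\theta(y)-i\eta t(y)-\int_x^yz)$. As $y\to\infty$, this gives
$$\Phi_y(x)=\exp\Big(i\chi\theta(x)-i\eta t(y)-\int_x^y\kappa\Big)+O(\Omega(x))+o(1).$$

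Suppose $\chi\ne0$ and $J=\infty$. After enlarging $x_*$, (10) gives $\operatorname{Re}\kappa\ge c\Delta^2-C\eta^2$ with $c>0$. By (3),
$$\limsup_y|\Phi_y(x)|\le C\Omega(x). \tag{11}$$

Suppose instead that $\chi=0$ or $J<\infty$. Then $\chi\Delta\in L^2$, so $\int_0^y|\chi\Delta|=o(\sqrt y)$. The cross term in (10) therefore integrates to $o(1)$, and
$$\limsup_y\big|\Phi_y(x)-e^{i\chi\theta(x)}e^{-\zeta^2V/(2\mu^3)}\big|\le\epsilon(x):=C\Big(\Omega(x)+\int_x^\infty\chi^2\Delta^2\Big). \tag{12}$$

*Step 3: arbitrary starting points.* For fixed $n$, the variable $\xi_n\ge nl$ takes finitely many values. The Markov property gives $\Phi_y(x)=\mathbb E_x\Phi_y(\xi_n)+o(1)$. In the first case, (11) and $n\to\infty$ give $\Phi_y(x)\to0$. In the second case,
$$\limsup_y\big|\Phi_y(x)-e^{-\zeta^2V/(2\mu^3)}\,\mathbb E_xe^{i\chi\theta(\xi_n)}\big|\le\epsilon(nl)\to0 .$$
So $\mathbb E_xe^{i\chi\theta(\xi_n)}$ converges, and $\Phi_y(x)$ converges to its limit times the Gaussian factor. Lévy's continuity theorem gives the stated limits and the independence. The last assertion follows from (12) with $\zeta=0$. ∎

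## 4. Proof of Theorem 1(b)

**Existence.** We show that for each $G\in\mathcal G$ there is a steady state with
$$\Psi_{\pi_G}=Hh_G,\qquad h_G(x)=\mathbb E_xG(\Theta). \tag{13}$$
The rigid case was done in Section 2. In the resonant case, let $\nu$ be the image under $\theta^{-1}$ of the measure $w(\theta^{-1}(r))\,\mathfrak m(dr)$ on $[0,\infty)$. Then
$$\frac{\Psi^\nu(x)}{w(x)}=\int K^x(r-\theta(x))\,\mathfrak m(dr).$$
Here $K^x(r)=0$ for $r<-\theta(x)$, and otherwise
$$K^x(r)=(1-\exp(-e^{y-x}))\frac{w(y)}{w(x)},\qquad y=\theta^{-1}(\theta(x)+r).$$

As $x\to\infty$, $K^x\to K$ locally uniformly. Since $|y-x|\ge|r|$, we have $K^x(r)\le e^{-c|r|}$ with $c=\min(\alpha(0),1-\alpha)>0$. Also, $\mathfrak m$ has uniformly bounded mass on unit intervals. Hence $\Psi^\nu/H$ is bounded and $\Psi^\nu/H-G\circ\theta\to0$. Lemmas 5 and 6 now give (13).

Lemma 6 also gives $h_G-G\circ\theta\to0$, which implies the required asymptotics of $u_{\pi_G}$. The convolution identity follows from (13).

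**Uniqueness.** Let $\pi$ be a steady state and put $h=\Psi_\pi/H$. This function is finite everywhere, because $\Psi_\pi=T\Psi_\pi$ and $g_j>0$. It satisfies $h(x)=\mathbb E_xh(\xi_n)$.

If $u_\pi/w-G\circ\theta\to0$, then $h-h_G$ tends to zero at infinity. Thus $(h-h_G)(x)=\lim_n\mathbb E_x(h-h_G)(\xi_n)=0$.

**Completeness.** Let $\pi$ be any steady state, with $h$ as above and $k=k_\pi\le h$. Optional stopping and (7) give
$$h(0)=\mathbb E_0h(\xi_{\tau_y})\ge e^{-L}k(y).$$
So $k$ is bounded. It is therefore Lipschitz, and $h-k\to0$.

By the Arzelà–Ascoli theorem, choose $y_n\to\infty$ such that $k(y_n+\cdot)\to G$ locally uniformly on $\mathbb R$. In the lattice case choose $y_n$ with $\theta(y_n)\in\lambda\mathbb Z$. The limit is bounded and continuous, and
$$G(r)=a_1^\alpha G(r+l_1)+a_2^\alpha G(r+l_2).$$
The Choquet–Deny theorem [F, XI.9] says that every bounded continuous solution of this equation has periods $l_1$ and $l_2$. So $G$ is constant in the non-lattice case. It is also constant when $\alpha=1$, since (8) then makes it nondecreasing.

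Optional stopping gives $h(x)=\lim_n\mathbb E_xG(\xi_{\tau_{y_n}}-y_n)$. If $G$ is constant, so is $h$. In the lattice case, Lemma 6 and $\rho\to1$ give $h(x)=\mathbb E_xG(\Theta)$, which is constant when $J=\infty$. This settles all rigid cases.

In the resonant case it remains to prove $G\in\mathcal G$. For $s>0$,
$$b(s):=s^\alpha G(-\log s)=\lim_n\frac1{H(y_n)}\sum_N\pi(N)\big(1-\exp(-Nse^{-y_n})\big),$$
because the sum equals $u_\pi(y_n-\log s+o(1))$. A finite pointwise limit of Bernstein functions is a Bernstein function, and so has a unique Lévy–Khintchine representation [SSV, Chapter 3]. Since $b(s)\le Cs^\alpha$ with $0<\alpha<1$, it has no constant or linear term. Therefore
$$b(s)=\int_{\mathbb R}(1-\exp(-se^r))e^{-\alpha r}\,\mathfrak m(dr)$$
for a unique Radon measure $\mathfrak m\ge0$. The identity $b(e^\lambda s)=e^{\alpha\lambda}b(s)$ and uniqueness make $\mathfrak m$ periodic. Taking $s=e^{-\vartheta}$ shows that $G\in\mathcal G$. The same uniqueness shows that each $G\in\mathcal G$ determines its measure $\mathfrak m$. ∎

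## 5. Asymptotic linearisation

For measurable $k\ge0$, let $\|k\|\in[0,\infty]$ be the least constant such that
$$\sum_{x\in A}k(x)\le\|k\|\,\big(r+\sqrt{1+y}\big)$$
for all $y,r\ge0$ and all sets $A\subset[y,y+r]$ whose points are at least $l$ apart.

If $k$ satisfies (7), its values are comparable to its integrals over neighbouring intervals of fixed length. Covering an interval by consecutive windows $[y,y+\sqrt y)$ then shows that, for any $\vartheta$,
$$\|k\|<\infty\iff\int_y^{y+\sqrt y}k=O(\sqrt y)\iff\int_{[y,y+\sqrt y)}k\,d\Lambda_\vartheta=O(\sqrt y). \tag{14}$$

Put $p_t(n)=e^{-t}t^n/n!$ and
$$P_tk(x)=\sum_np_t(n)\,\mathbb E_xk(\xi_n).$$
For $t\ge1$,
$$p_t(n)+\sqrt t\,|\partial_tp_t(n)|\le Ct^{-1/2}e^{-|n-t|/\sqrt t}.$$
To see this, use $\partial_tp_t(n)=(n/t-1)p_t(n)$, the bound $\max_np_t(n)\le Ct^{-1/2}$, and the identity $p_t(n)e^{h(n-t)}=e^{t(e^h-1-h)}p_{te^h}(n)$ with $h=\pm2/\sqrt t$.

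Split the indices into blocks $b\le(n-t)/\sqrt t<b+1$, $b\in\mathbb Z$. Along any path from $x$, the sum of $k(\xi_n)$ over block $b$ is at most $C\|k\|\sqrt{t(1+x)(1+|b|)}$. So, along every path,
$$\sum_{|n-t|\ge B\sqrt t}p_t(n)k(\xi_n)\le C\|k\|\sqrt{1+x}\,e^{-B/2}\qquad(B\ge0,\ t\ge1). \tag{15}$$
In the same way,
$$|\partial_tP_tk(x)|\le C\|k\|\sqrt{(1+x)/(1+t)}. \tag{16}$$
For $t\le1$, (16) follows directly from $k(\xi_n)\le\|k\|\sqrt{1+x+nL}$.

**Lemma 7.** *Let $0\le k\le k_{f_0}$ and $\|k\|<\infty$. Put $D_t=1-u_{f_t}-\exp(-HP_tk)$. Then*
$$D_t\le C\|k\|^2/(1+t).$$
*If $k=k_{f_0}$, the same bound holds for $|D_t|$.*

*Proof.* By (6), $m_t=HP_tk$ solves $\partial_tm_t=Tm_t-m_t$. Let $E_t=e^{-m_t}$ and
$$R_t=(E_t\circ g_1)(E_t\circ g_2)-E_t-\partial_tE_t=e^{-Tm_t}-e^{-m_t}+(Tm_t-m_t)e^{-m_t}.$$
Put $\omega(x)=(1+x)H(x)^2$. Taylor's formula and (16) give
$$0\le R_t\le\tfrac12(\partial_tm_t)^2\le C\|k\|^2\omega/(1+t).$$

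For numbers in $[0,1]$ we have $(AB-A'B')^\pm\le(A-A')^\pm+(B-B')^\pm$. Apply this to the Duhamel form of (1), and iterate using the bounded positive operator $T$. We obtain
$$D_t^+\le e^{t(T-I)}D_0^++\int_0^te^{(t-s)(T-I)}R_s\,ds,\qquad D_t^-\le e^{t(T-I)}D_0^-.$$
Here $D_0^+=0$. If $k=k_{f_0}$, then also $D_0^-\le\frac12(Hk)^2\le\|k\|^2\omega$.

Finally, $(1+x)H(x)\le Ce^{-\alpha(0)x/2}$ and $\xi_n\ge nl$. Hence
$$e^{t(T-I)}\omega=HP_t(\omega/H)\le Ce^{-ct}$$
for some $c>0$. Both bounds follow. ∎

**Lemma 8.** *If $f_t$ converges, then $\|k_{f_0}\|<\infty$.*

*Proof.* Suppose that $k=k_{f_0}$ has $\|k\|=\infty$. By (14), there are intervals $I_n=[y_n,y_n+\sqrt{y_n}]$, with $y_n\to\infty$, on which the averages $A_n$ of $k$ tend to infinity. Fix $A>0$ and put $k_n=(A/A_n)k1_{I_n}$. For large $n$ we have $k_n\le k$.

By (7), the sum of $k_n$ over any $l$-separated set is at most $CA\sqrt{y_n}$. An interval $[y,y+r]$ meeting $I_n$ has $r+\sqrt{1+y}\ge\frac12\sqrt{y_n}$. Hence $\|k_n\|\le CA$. Also by (7), every path crossing $I_n$ satisfies $\sum_Nk_n(\xi_N)\ge cA\sqrt{y_n}$.

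Fix $x>0$. By Lemma 6, with probability at least $\frac12$, all visits to $I_n$ occur at times $N$ with $|N-t(y_n)|\le C\sqrt{y_n}$. At these times $p_{t(y_n)}(N)\ge c/\sqrt{y_n}$. Thus $P_{t(y_n)}k_n(x)\ge c'A$, with $c'>0$ independent of $A$. Lemma 7 gives
$$\limsup_n\big(1-u_{f_{t(y_n)}}(x)\big)\le e^{-c'AH(x)}.$$
Since $A$ is arbitrary, the left side is zero. But the generating function of a probability law is positive at $1-e^{-x}$, so $f_t$ cannot converge. ∎

## 6. Proof of Theorem 2

Let $\sigma^2=\mu+V/\mu$. Let $\gamma$ and $\gamma_y$ be the densities of $N(0,\sigma^2)$ and $N(y,\sigma^2y)$.

**Lemma 9.** *Let $k=k_f$ with $f\neq\delta_0$ and $\|k\|<\infty$. Put $\mathcal A_y(\vartheta)=\int\gamma_yk\,d\Lambda_\vartheta$. These functions are uniformly bounded for $y\ge1$. As $y\to\infty$,*
$$P_{t(y)}k(x)-\mathbb E_x\mathcal A_y(\Theta)\to0\quad\text{for every }x, \tag{17}$$
*and $|\mathcal A_y(\vartheta)-\mathcal A_y(\vartheta')|\le C|\vartheta-\vartheta'|+o(1)$ uniformly.*

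*Proof.* In every lattice case, including the rigid ones, let $\tilde\Lambda_\vartheta$ put mass $\lambda$ at each $x$ with $\theta(x)\in\vartheta+\lambda\mathbb Z$. In the non-lattice case let it be Lebesgue measure. We first prove (17) for $\tilde{\mathcal A}_y(\vartheta)=\int\gamma_yk\,d\tilde\Lambda_\vartheta$.

*Step 1: a local limit theorem.* Let $y\to\infty$ along a sequence, with $(y'-y)/\sqrt y\to r$. Let $\psi_y$ be uniformly bounded, uniformly Lipschitz functions supported in $[-1,1]$. We claim that
$$\sqrt y\,P_{t(y)}[\psi_y(\cdot-y')](x)-\gamma(r)\,\mathbb E_x\!\int\psi_y(\cdot-y')\,d\tilde\Lambda_\Theta\to0. \tag{18}$$

Passing to subsequences, assume that $\psi_y\to\psi$ uniformly and, in the lattice case, that $\theta(y')\to\vartheta'$ modulo $\lambda$. Put $\bar\psi(z)=\lambda\sum_{n\in\mathbb Z}\psi(z+n\lambda)$ in the lattice case. Otherwise put $\bar\psi\equiv\int\psi$ and $\vartheta'=0$. The second term of (18) tends to $\gamma(r)\mathbb E_x\bar\psi(\Theta-\vartheta')$.

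Fix $R>L+1$ and let $\tau=\tau_{y'-R}$. Only the times $\tau\le n\le\tau+C_R$ contribute to the first term. Let $\gamma_*$ be the density of $N(0,1/\mu)$. The local limit theorem for the Poisson law gives, at these times,
$$\sqrt y\,p_{t(y)}(n)=\gamma_*(Z_{y'-R}+r/\mu)+o(1),$$
where the error is bounded and tends to zero in probability.

The transitions of the chain converge to those of $(S_n)$, and at most $C_R$ steps matter. So the conditional expectation of $\sum_n\psi_y(\xi_n-y')$, given the path up to $\tau$, is $U\psi(\xi_\tau-y')+o(1)$, where
$$U\psi(z)=\sum_{n\ge0}\mathbb E\psi(z+S_n).$$
The renewal theorem, in its lattice or non-lattice form [F, XI.1], gives $U\psi(z)-\bar\psi(z)/\mu\to0$ as $z\to-\infty$.

Now let $y\to\infty$, using Lemma 6, and then let $R\to\infty$. The first term of (18) tends to
$$\mu^{-1}\,\mathbb E\gamma_*(Z+r/\mu)\;\mathbb E_x\bar\psi(\Theta-\vartheta').$$
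Since $\mu^2(1/\mu+V/\mu^3)=\sigma^2$, we have $\mu^{-1}\mathbb E\gamma_*(Z+r/\mu)=\gamma(r)$. This proves (18).

*Step 2: summation.* Write $k(z)=\sum_{n\ge0}k(z)(1-|z-n|)^+$. Fix $A$. For $|n-y|\le A\sqrt y$, apply (18) with $y'=n$ and
$$\psi_y(z)=(1-|z|)^+k(n+z)/k(n).$$
These functions are admissible by (7). The error is uniform in $n$, because (18) holds along arbitrary sequences. The total error from these terms is therefore
$$o(1)\,y^{-1/2}\sum_{|n-y|\le A\sqrt y}k(n)=o(1).$$

It remains to bound the contribution of the region $|z-y|>A\sqrt y-1$. Since $\|k\|<\infty$,
$$\int_{[z,z+r]}k\,d\tilde\Lambda_\vartheta\le C\big(r+\sqrt{1+z}\big). \tag{19}$$
By Gaussian decay, $\tilde{\mathcal A}_y$ is bounded. Moreover, the contribution of this region to $\tilde{\mathcal A}_y$ tends to zero as $A\to\infty$, uniformly in $\vartheta$ and $y\ge1$.

For $P_tk$ with $t=t(y)$, fix $B$. On the event $|\tau_y-t|\le B\sqrt t$, every $n$ with $|n-t|<B\sqrt t$ satisfies $|\xi_n-y|\le L(2B\sqrt t+1)$. So, for $A$ large in terms of $B$, (15) bounds the contribution of the region by
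$$C_x\big(e^{-B/2}+\mathbb P_x(|\tau_y-t|>B\sqrt t)\big).$$
By Lemma 6, its upper limit in $y$ tends to zero as $B\to\infty$. This proves (17) for $\tilde{\mathcal A}_y$.

*Step 3: the lattice cases.* Increasing $\vartheta$ by $h\in[0,\lambda]$ moves each atom of $\tilde\Lambda_\vartheta$ to the right by at most $Lh/l$. Within distance $A\sqrt y$ of $y$, this changes $\gamma_y$ by a factor $1+o(1)$. The remaining atoms are controlled by Step 2. So (7) gives the stated equicontinuity.

It remains to pass from $\tilde{\mathcal A}_y$ to $\mathcal A_y$ in the rigid lattice cases. We have
$$\frac1\lambda\int_0^\lambda\tilde{\mathcal A}_y(\vartheta)\,d\vartheta=\int\gamma_yk\rho=\int\gamma_yk+o(1).$$
If $J=\infty$, then $\Theta$ is uniform, and (17) follows. If $\alpha=1$, moving the atoms and using (8) gives $\tilde{\mathcal A}_y(\vartheta+h)\ge\tilde{\mathcal A}_y(\vartheta)-o(1)$, uniformly in $\vartheta$ and $h\in[0,\lambda]$. By periodicity, the oscillation of $\tilde{\mathcal A}_y$ tends to zero, and (17) follows again. ∎

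**Lemma 10.** *Let $\nu\ge0$ be a measure on $[0,\infty)$ with $\nu([y,y+r])\le C(r+\sqrt{1+y})$. Then $\int\gamma_y\,d\nu\to c$ if and only if $\nu([y,y+\varepsilon\sqrt y))/(\varepsilon\sqrt y)\to c$ for every $\varepsilon>0$.*

*Proof.* Put $\nu_y(B)=y^{-1/2}\nu(y+\sqrt yB)$. For $y\ge1$ we have $\nu_y([b,b+1])\le C(1+|b|)$. So the family is vaguely relatively compact, its limits are tempered, and Gaussian integrals pass to the limit.

The second condition is equivalent to vague convergence of $\nu_y$ to $c$ times Lebesgue measure. It therefore implies the first.

Conversely, assume the first condition, and let $\nu_\infty$ be a subsequential limit. Along that subsequence,
$$(\nu_\infty*\gamma)(r)=\lim\int\gamma_{y+r\sqrt y}\,d\nu=c\qquad(r\in\mathbb R).$$
The Fourier transform of $\gamma$ has no zeros, so $\nu_\infty$ is $c$ times Lebesgue measure. ∎

**Proof of Theorem 2.** The case $f_0=\delta_0$ is trivial, so assume $f_0\neq\delta_0$. Since $H/w\to1$, we may replace $u_{f_0}/w$ by $k=k_{f_0}$ in (2). Convergence of $f_t$ implies $\|k\|<\infty$ by Lemma 8, and (2) implies it by (14). So assume $\|k\|<\infty$.

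By Lemma 7 and (13), $f_t\to\pi_G$ if and only if $P_tk(x)\to\mathbb E_xG(\Theta)$ for every $x$. By Lemma 9, this is equivalent to
$$\mathbb E_x(\mathcal A_y-G)(\Theta)\to0\quad\text{for every }x. \tag{20}$$

We claim that (20) is equivalent to $\mathcal A_y\to G$ pointwise. In the rigid case both functions are constant, and there is nothing to prove. In the resonant case, pointwise convergence implies (20) by bounded convergence. For the converse, fix $\vartheta$ and take $x$ large with $\theta(x)\equiv\vartheta\pmod\lambda$. By Lemma 6, $\Theta$ is then arbitrarily close to $\vartheta$ in probability. The boundedness and equicontinuity in Lemma 9, together with continuity of $G$, give $\mathcal A_y(\vartheta)\to G(\vartheta)$.

By (19) and Lemma 10, applied to $\nu=k\Lambda_\vartheta$, this pointwise convergence is equivalent to (2).

Finally, if $f_t$ converges, then $\partial_tF_t(s)$ converges by (1). Its limit is zero because $F_t$ is bounded. So the limit law is a steady state, and by Theorem 1 it is some $\pi_G$. ∎

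**Remark.** The averages in (2) cannot in general be replaced by a pointwise limit, even in the rigid case. When $\alpha<1$, the construction of $\Psi^\nu$ in Section 4 works for any periodic $\mathfrak m$. It produces an initial law with $u_{f_0}/w=G\circ\theta+o(1)$ for a nonconstant periodic $G$. In a rigid model this solution converges to $\pi_c$, where $c$ is the mean value of $G$.

## 7. Conserved mean and rates

**Proof of Corollary 3.** Here $\alpha=1$. The root $\alpha(x)$ is a smooth function of $(d_1,d_2)$ with negative partial derivatives, so $1-\alpha(x)\asymp\Omega(x)$. By (3), the limit
$$\ell(\infty)=\lim_{x\to\infty}e^xw(x)=\exp\int_0^\infty(1-\alpha(x))\,dx$$
is finite exactly under the hypothesis of (a).

The mean of a law $f$ is $\lim_xe^xu_f(x)$. So $\pi_c$ has mean $c\,\ell(\infty)$ for $c>0$. If $f_0$ has mean $m<\infty$, then $u_{f_0}/w\to m/\ell(\infty)$, and Theorem 2 gives $f_t\to\pi_{m/\ell(\infty)}$. The mean is conserved [BT, Proposition 4]. In case (a) the limit has the same mean, so the convergence holds in $W_1$.

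In case (a) with $f_0$ of infinite mean, $k_{f_0}(x)\to\infty$. Lemma 7 with $k=\min(k_{f_0},A)$ gives $\limsup_t(1-u_{f_t})\le e^{-AH}$ for every $A$. Hence $\hat f_t\to0$ on $[0,1)$. ∎

**Proof of Theorem 4(a).** Assume that both $r$-th moments are finite. Let $q\odot f$ be the law of $\mathrm{Bin}(N,q)$ with $N\sim f$. We first show that
$$W_1(q\odot f_0,\,q\odot f_0')\le C_0q^r,\qquad C_0=2\big(M_r(f_0)+M_r(f_0')\big). \tag{21}$$

Let $\psi$ be 1-Lipschitz on $\mathbb N$, and put $b_n(q)=\mathbb E\psi(\mathrm{Bin}(n,q))$. With $\nabla$ the forward difference,
$$b_n^{(i)}(q)=n(n-1)\cdots(n-i+1)\,\mathbb E\nabla^i\psi(\mathrm{Bin}(n-i,q)),\qquad |b_n^{(i)}|\le2^{i-1}n^i\quad(i\ge1).$$
Let $p=\lceil r\rceil-1$. The Taylor polynomial of $b_n$ of order $p$ at $q=0$ is a polynomial in $n$ of degree at most $p$. It therefore has the same expectation under $f_0$ and $f_0'$. The remainder has absolute value at most
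$$\min\Big(\frac{2^p(nq)^{p+1}}{(p+1)!},\frac{2^p(nq)^p}{p!}\Big)\le2(nq)^r.$$
Kantorovich duality gives (21).

Let $\mathcal N_t$ be the set of leaves at time $t$ of a rate-one Yule tree, labelled by words in $\{1,2\}$. Put $\phi_v=\phi_{v_n}\circ\dots\circ\phi_{v_1}$ and $a_v=a_{v_1}\cdots a_{v_n}$. Conditioning on the first split, and using uniqueness for (1), gives
$$F_t(s)=\mathbb E\prod_{v\in\mathcal N_t}F_0(\phi_v(s)),\qquad \mathbb E\sum_{v\in\mathcal N_t}a_v^r=e^{(a_1^r+a_2^r-1)t}. \tag{22}$$

We can write $\phi_v(s)=1-\mathbb E(1-s)^{X_v}$, where $X_v$ takes values in $\mathbb N$ and has mean $a_v$. Put $q_v=\mathbb P(X_v>0)\le a_v$. The factor $F_0\circ\phi_v$ describes a random sum whose number of terms has law $q_v\odot f_0$. Its terms are copies of $X_v$ conditioned to be positive, and have mean $a_v/q_v$.

Couple the numbers of terms for $f_0$ and $f_0'$ optimally, and use the same terms in both sums. By (21), the expected absolute difference of the two sums is at most
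$$(a_v/q_v)\,C_0q_v^r\le C_0a_v^r.$$
Do this independently at all leaves of the same tree, and sum using (22). ∎

**Proof of Theorem 4(b).** By [BT, Theorem 3], $M_r(\pi^{(m)})<\infty$. The upper bound follows from (a) with $f_0'=\pi^{(m)}$.

For optimality, write $\pi^{(m)}=\pi_c$ and $\Psi=cH$. Choose a random variable $W\ge0$ with mean one, as follows.

* If $r=2$, take $W$ bounded and nonconstant, and put $r'=2$.
* If $r<2$, fix any $r'\in(r,2)$ and take $\mathbb P(W>t)\asymp t^{-r'}$ at infinity.

Let $f_0=\mathbb E\pi_{cW}$. It has mean $m$. The convolution identity and Minkowski's inequality give $M_r(f_0)\le\mathbb E\lceil W\rceil^r\,M_r(\pi_c)<\infty$.

For $0\le z\le\Psi(0)$,
$$\mathbb Ee^{-z(W-1)}=1+\mathbb E\big[e^{-z(W-1)}-1+z(W-1)\big]\ge1+c_1z^{r'}$$
with $c_1>0$. For $r'=2$ this is Taylor's formula. For $r'<2$, restrict the nonnegative integrand to the event $z(W-1)\ge1$. Since $\Psi(x)\ge\Psi(0)e^{-x}$, we obtain
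$$F_0(e^{-x})\ge e^{-\Psi(x)}\big(1+c_2e^{-r'x}\big).$$

By (3), $\sum_n\Omega(nl)<\infty$. Hence $\phi_v(1)\ge c_3a_v$ for all words $v$. Also, $T\Psi=\Psi$ gives $\sum_{v\in\mathcal N_t}\Psi(-\log\phi_v(1))=\Psi(0)$. Formula (22) at $s=1$ therefore yields
$$f_t(0)\ge\pi^{(m)}(0)\Big(1+c_4e^{(a_1^{r'}+a_2^{r'}-1)t}\Big)$$
with $c_4>0$. Here $\pi^{(m)}(0)>0$, and $r'$ either equals $r$ or is arbitrarily close to it. So the exponent cannot be improved. ∎

## References

[ABM] G. Alsmeyer, J. D. Biggins, M. Meiners, The functional equation of the smoothing transform, *Ann. Probab.* 40 (2012). arXiv:0906.3133.

[B] N. H. Bingham, Tauberian theorems and the central limit theorem, *Ann. Probab.* 9 (1981).

[BP] F. Bassetti, E. Perversi, Speed of convergence to equilibrium in Wasserstein metrics for Kac-like kinetic equations. arXiv:1205.3690.

[BT] F. Bassetti, G. Toscani, Mean field dynamics of collisional processes with duplication, loss and copy. arXiv:1501.02648.

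[DKW] D. Denisov, D. Korshunov, V. Wachtel, Harmonic functions and stationary distributions for asymptotically homogeneous transition kernels on $\mathbb Z^+$. arXiv:1312.2201.

[DL] R. Durrett, T. M. Liggett, Fixed points of the smoothing transformation, *Z. Wahrsch. Verw. Gebiete* 64 (1983).

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[GR] E. Gabetta, E. Regazzini, Complete characterization of convergence to equilibrium for an inelastic Kac model. arXiv:1202.3633.

[M] P. Maillard, The $\lambda$-invariant measures of subcritical Bienaymé–Galton–Watson processes, *Bernoulli* 24 (2018). arXiv:1508.00845.

[PR] E. Perversi, E. Regazzini, Characterization of weak convergence of probability-valued solutions of general one-dimensional kinetic equations. arXiv:1404.6124.

[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
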